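\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\z}{\mathbb Z}
\newcommand{\n}{\mathbb N}
\newcommand{\lang}{\mathcal L}

\begin{document}

\title[Complexity and minimal subsystems]{A short proof of the complexity bounds for subshifts with several minimal subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dykstra, Ormes and Pavlov \cite{DOP} found sharp lower bounds for the complexity of a subshift that is generated by a recurrent point and has a given number of minimal subsystems. We give a short proof of these bounds and of their sharpness. The $\limsup$ bound is deduced from the easier $\liminf$ bound by means of two right-special words, and sharpness follows from one direct count.
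\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The complexity function $c_X(n)$ of a subshift $X$ counts its words of length $n$. When $X$ is transitive, some of these words are needed to travel between its minimal subsystems, and so each minimal subsystem has a cost in complexity. This paper concerns the exact size of that cost.

Morse and Hedlund \cite{MH1} proved that $c_X(n)\geq n+1$ for every infinite subshift. Ormes and Pavlov \cite{OP} proved that $c_X(n)-1.5n$ is unbounded above if $X$ is the orbit closure of a recurrent point and is not minimal. For two or more minimal subsystems, the answer is the main theorem of Dykstra, Ormes and Pavlov.

\begin{theorem}[{\cite[Theorem 1.2]{DOP}}]\label{main}
Let $j\geq 2$ and $0\leq i\leq j$. If $X$ is the orbit closure of a recurrent point and has $i$ infinite and $j-i$ finite minimal subsystems, then
\begin{enumerate}
\item $\limsup_{n\to\infty}\,(c_X(n)-(j+i+1)n)=\infty$, and
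\item $\liminf_{n\to\infty}\,(c_X(n)-(j+i)n)=\infty$.
\end{enumerate}
Both bounds are sharp: for each nondecreasing unbounded $g:\n\to\n$, there is such an $X$ for which both fail once $g(n)$ is subtracted from $c_X(n)$.
\end{theorem}

We prove this in a form that does not distinguish finite subsystems from infinite ones. Given distinct minimal subsystems $M_1,\ldots,M_j$ of $X$, let $e(n)$ be the number of words of length $n$ in $X$ that appear in none of them.

\begin{theorem}\label{relative}
Let $j\geq 2$.
\begin{enumerate}
\item[(a)] If $X$ is the orbit closure of a recurrent point and $M_1,\ldots,M_j$ are distinct minimal subsystems of $X$ (not necessarily all of them), then
\[
\limsup_{n\to\infty}\,(e(n)-(j+1)n)=\infty
\quad\text{and}\quad
\lim_{n\to\infty}(e(n)-jn)=\infty .
\]
\item[(b)] Let $M_1,\ldots,M_j$ be minimal subshifts on pairwise disjoint alphabets, and let $g:\n\to\n$ be nondecreasing and unbounded. There is a recurrent point whose orbit closure has exactly the minimal subsystems $M_1,\ldots,M_j$ and satisfies
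\begin{align*}
e(n)&\leq (j+1)n+g(n) &&\text{for all large } n,\\
e(n)&\leq jn+g(n) &&\text{for infinitely many } n.
\end{align*}
\end{enumerate}
\end{theorem}

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{DOP}, and we owe several ideas to it. These are to collapse the minimal subsystems to fixed points, to count special words, and to look for right-special words consisting of two long runs and a transition between them. Our examples are also those of \cite{DOP}, whose pattern goes back to \cite{OP}.

The simplification lies in the two main steps. For the lower bounds, \cite{DOP} separates three cases. In two of them it determines the global form of the transitive point, showing that the point visits the subsystems in a fixed cyclic order (Lemma 3.8 there). It then sums $j$ families of special words by an induction over scales (Proposition 3.10), and obtains (2) from (1). We prove (2) first, which takes a few lines, and use it to supply the unbounded excess in (1). No induction is then needed. One condition on \emph{left}-special words produces two long \emph{right}-special words, and these two suffice for every $j$, so the global form of the point plays no role.

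For sharpness, \cite{DOP} classifies all right-special words of the examples with $i=0$ and then transfers the result to $i>0$ through a factor map. We instead count subwords by their starting positions, for all $i$ at once.

Section \ref{recurrent} contains the proofs of Theorems \ref{main} and \ref{relative}. For completeness, Section \ref{general} gives the companion bound of \cite{DOP} in which recurrence is not assumed. We do not treat the results of \cite{DOP} on generic measures.

\section{Preliminaries}

\subsection{Subshifts}
A \emph{subshift} is a nonempty closed shift-invariant set $X\subseteq\mathcal A^\z$, where $\mathcal A$ is finite; see \cite{LM} for background. We write $\lang(X)$ for the set of words appearing in its points and $\lang_n(X)$ for those of length $n$, so that $c_X(n)=\#\lang_n(X)$. The length of a word $w$ is $|w|$. A \emph{run} in a point is a maximal string of equal letters, finite or infinite.

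A subshift is \emph{transitive} if it is the orbit closure of a point $x$, in which case its words are the subwords of $x$. A point is \emph{recurrent} if each of its subwords occurs at least twice, or equivalently infinitely often. A subshift $M$ is \emph{minimal} if it contains no smaller subshift; each word of $M$ then occurs in all sufficiently long words of $M$. Distinct minimal subshifts are disjoint, so by compactness they have no long words in common.

\subsection{Sturmian subshifts}
We use two classical facts, and only to pass from Theorem \ref{relative} to Theorem \ref{main}.

\begin{theorem}[\cite{MH1,MH2}]\label{MH}
Every infinite subshift $M$ has $c_M(n)\geq n+1$ for all $n$. There are infinite minimal subshifts on two letters, the Sturmian subshifts, with $c_M(n)=n+1$ for all $n$.
\end{theorem}

\subsection{Special words}
A word $w$ is \emph{right-special} in $X$ if $wa\in\lang(X)$ for at least two letters $a$, and \emph{left-special} if $aw\in\lang(X)$ for at least two letters $a$. Suffixes of right-special words are right-special, and prefixes of left-special words are left-special. Since every word extends in both directions, we have the standard estimate (see \cite{C})
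\begin{equation}\label{special}
c_X(n+1)-c_X(n)\geq\#\{\text{right-special words of length } n\},
\end{equation}
and the same estimate for left-special words.

\section{Transitive systems with a recurrent transitive point}\label{recurrent}

\subsection{Reduction to fixed points}\label{reduction}
Let $X$ and $M_1,\ldots,M_j$ be as in Theorem \ref{relative}(a), and let $x$ be a recurrent point with dense orbit. Choose $r$ so that the sets $\lang_r(M_p)$ are pairwise disjoint, and define a block map on $X$ by
\[
\pi(z)_t=\begin{cases} p&\text{if } z_t\cdots z_{t+r}\in\lang(M_p),\\ 0&\text{if there is no such } p.\end{cases}
\]
Let $Y=\pi(X)$, and call the letters $1,\ldots,j$ \emph{colors}. Then $Y$ has three properties.
\begin{itemize}
\item[(P1)] Every power $p^n$ of a color is a word of $Y$.
\item[(P2)] Different colors are never adjacent. Hence each word of $Y$ is a power of a color or contains $0$.
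\item[(P3)] For all $v,v'\in\lang(Y)$ there is a word $u$ with $vuv'\in\lang(Y)$.
\end{itemize}
Property (P1) holds because $\pi$ sends $M_p$ to the constant sequence $p^\infty$, and (P2) holds because consecutive windows of length $r+1$ share $r$ letters. For (P3), take a subword of $\pi(x)$ containing both $v$ and $v'$. By recurrence it has two disjoint occurrences; read $v$ in the left one and $v'$ in the right one.

The map $\pi$ sends $\lang_{n+r}(X)$ onto $\lang_n(Y)$ and sends all of $\lang_{n+r}(M_p)$ to $p^n$. Therefore
\begin{equation}\label{factor}
e(n+r)\geq c_Y(n)-j.
\end{equation}
Put $D(n)=c_Y(n)-jn$. By \eqref{factor}, Theorem \ref{relative}(a) will follow once we show that $D(n)\to\infty$ and $\limsup\,(D(n)-n)=\infty$. In the next two subsections, all words are words of $Y$.

\subsection{The lower limit}\label{lower}
Let $q$ be a color and $n\geq1$. Take another color $p$. By (P1) and (P3) there is a word of the form $p\,u\,q^n\,u'\,p$, and by (P2) it contains $0q^\ell0$ for some $\ell\geq n$. Thus $0q^\ell0\in\lang(Y)$ for infinitely many $\ell$. Comparing each such word with a longer one, we see that
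\begin{equation}\label{runs}
0q^\ell \text{ is right-special and } q^\ell0 \text{ is left-special whenever } 0q^\ell0\in\lang(Y).
\end{equation}
Passing to suffixes and prefixes, all $j$ words $q^n$ are special on both sides. So \eqref{special} gives
\begin{equation}\label{increment}
D(n+1)-D(n)\geq\#\{\text{right-special words of length } n \text{ containing } 0\},
\end{equation}
and likewise for left-special words. In particular $D$ is nondecreasing, and by \eqref{runs} it increases infinitely often. Hence $D(n)\to\infty$.

\subsection{The upper limit}
Call $n$ \emph{rigid} if every left-special word of length $n+1$ begins with the $n$th power of a color.

\begin{lemma}\label{forcing}
Let $n$ be rigid, and for each color $q$ let $\ell_q$ be the least $\ell\geq n$ with $0q^\ell0\in\lang(Y)$. Then for each color $q$ there is a right-special word
\[
p^{\ell_p}\,u\,q^{\ell_q},
\]
where $p$ is a color different from $q$ and $u$ ends with $0$.
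\end{lemma}

\begin{proof}
By (P1) and (P3) there are words $p^nuq^n$ with $p$ a color different from $q$. Let $w$ be a shortest one, over all such $p$. Apart from its prefix and its suffix, $w$ contains no $n$th power of a color: another $q^n$ would let us shorten $w$ on the right, and the $n$th power of any other color would let us shorten it on the left. By (P2), it follows that $u$ begins and ends with $0$.

It also follows, since $n$ is rigid, that no proper suffix of $w$ of length at least $n+1$ is left-special. Starting from the suffix $0q^n$ and moving left, each letter of $w$ is therefore forced. That is, in any point of $Y$, every occurrence of $0q^n$ is the end of an occurrence of $w$. The run of $p$'s preceding $u$ in that point has length at least $n$ and is either infinite or enclosed by $0$'s, so it has length at least $\ell_p$.

Applying this to $0q^{\ell_q}0$ and $0q^{\ell_q+1}$ shows that $p^{\ell_p}uq^{\ell_q}$ can be followed by both $0$ and $q$.
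\end{proof}

\begin{proposition}\label{jump}
If $n$ is rigid, then $D(N)-N\geq D(n)-1$ for some $N>n$.
\end{proposition}

\begin{proof}
Choose the color $q$ with $\ell_q$ smallest. Lemma \ref{forcing}, applied to $q$ and then to the resulting color $p\neq q$, gives right-special words
\[
p^{\ell_p}\,u\,q^{\ell_q}\qquad\text{and}\qquad s^{\ell_s}\,u'\,p^{\ell_p},
\]
where $u$ and $u'$ end with $0$. Let $N=\ell_p+\ell_q+1$. Since $\ell_s\geq\ell_q$, both words have length at least $N$. Take the $\ell_p$ suffixes of the first word with lengths strictly between $\ell_q$ and $N$, and the $\ell_q$ suffixes of the second with lengths strictly between $\ell_p$ and $N$. The two families end in different letters, so we have $N-1$ distinct right-special words. All of them contain $0$ and have lengths strictly between $n$ and $N$. Summing \eqref{increment} gives $D(N)-D(n)\geq N-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relative}(a)]
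We know that $D(n)\to\infty$. If infinitely many $n$ are rigid, then Proposition \ref{jump} gives $\limsup\,(D(N)-N)=\infty$.

Otherwise, for every large $n$, some left-special word of length $n+1$ does not begin with the $n$th power of a color. This word contains $0$ by (P2). For infinitely many $n$, the word $1^n0$ is a second left-special word of length $n+1$ containing $0$, by \eqref{runs}. By the left-special version of \eqref{increment}, $D(n)-n$ is eventually nondecreasing and increases infinitely often, so it tends to infinity.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{relative}(b)]
Replacing $g(n)$ by $\min\{g(n),n\}$, we may assume that $g(n)\leq n$. We choose words $b_{k,p}\in\lang(M_p)$ in the order $b_{1,1},\ldots,b_{1,j},b_{2,1},\ldots$. Let $u_1$ be the empty word, and put
\[
B_k=b_{k,1}\cdots b_{k,j},\qquad u_{k+1}=u_kB_ku_k,\qquad v_{k,p}=u_k\,b_{k,1}\cdots b_{k,p-1}.
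\]
We require that $b_{k,p}$ begin and end with $b_{k-1,p}$ when $k\geq2$, and that
\begin{equation}\label{growth}
g(|b_{k,p}|)>2|v_{k,p}|.
\end{equation}
This is possible because $v_{k,p}$ involves only earlier choices, and each word of a minimal subshift begins and ends arbitrarily long words of that subshift. Since $v_{k,p}$ contains all the earlier choices, the lengths $|b_{k,p}|$ increase strictly in the order above.

Let $\lambda_p$ be the left-infinite sequence ending with every $b_{k,p}$, and let $\rho_p$ be the right-infinite sequence beginning with every $b_{k,p}$. All their subwords lie in $\lang(M_p)$. Let $u_\infty$ be the right-infinite sequence beginning with every $u_k$, and let $X$ be the orbit closure of
\[
x=\lambda_j\,.\,u_\infty .
\]
Each subword of $x$ lies in some $b_{k,j}u_k$, hence in $u_{k+1}$, and so occurs twice in $u_{k+2}$. Thus $x$ is recurrent. Each word of $M_p$ occurs in some $b_{k,p}$, so $M_p\subseteq X$.

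For any fixed $k$, iterating $u_{m+1}=u_mB_mu_m$ over $m\geq k$ gives
\begin{equation}\label{decomposition}
x=\lambda_j\,u_k\,B_{m_1}\,u_k\,B_{m_2}\,u_k\cdots,
\end{equation}
where every $m_t\geq k$ and no two consecutive $m_t$ equal $k$. The \emph{blocks} of \eqref{decomposition} are $\lambda_j$ and the words $b_{m_t,p}$ making up the displayed $B_{m_t}$. Consider an occurrence in $x$ of a word $w$ of length $n$, and let $b$ be the first block that starts strictly to the right of its first letter. If $|b|\geq n$, then $w$ appears in one of the $j$ sequences
\[
\lambda_1\rho_2,\quad\ldots,\quad\lambda_{j-1}\rho_j,\quad\lambda_ju_k\rho_1 .
\]
Counting starting positions, these sequences contribute at most $jn+|u_k|$ to $e(n)$. When $n=|b_{k,1}|$, every block has length at least $n$, so \eqref{growth} gives
\begin{equation}\label{often}
e(n)\leq jn+|u_k|\leq jn+g(n).
\end{equation}

Now let $n\geq|b_{1,1}|$ be arbitrary. Let $b_{k,s}$ be the last chosen word of length at most $n$, and use \eqref{decomposition} with this $k$. It remains to count the words $w$ with $|b|<n$. In that case $b$ is one of $b_{k,1},\ldots,b_{k,s}$ in a copy of $B_k$, and the blocks on either side of the surrounding $u_kB_ku_k$ are longer than $n$. So $w$ appears in the single sequence $\lambda_j\,u_kB_ku_k\,\rho_1$, starting either in $\lambda_j$ or in the copy of $v_{k,s}$ that follows it. At most $n+|v_{k,s}|$ such words lie outside $\lang(M_j)$. By \eqref{growth},
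\[
e(n)\leq(j+1)n+|u_k|+|v_{k,s}|\leq(j+1)n+g(|b_{k,s}|)\leq(j+1)n+g(n).
\]

Finally, suppose that $X$ had a further minimal subsystem. Part (a), applied to $j+1$ subsystems, would give $e(n)>(j+1)n$ for all large $n$. This contradicts \eqref{often}, since $g(n)\leq n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $M_1,\ldots,M_j$ be the minimal subsystems of $X$. For large $n$ they share no words of length $n$, so
\begin{equation}\label{sum}
c_X(n)=e(n)+\sum_{p=1}^j c_{M_p}(n).
\end{equation}
The sum is at least $in$ by Theorem \ref{MH}, so (1) and (2) follow from Theorem \ref{relative}(a).

For sharpness, apply Theorem \ref{relative}(b) to $i$ Sturmian subshifts and $j-i$ fixed points on disjoint alphabets. The sum in \eqref{sum} is then $in+j$. Hence $c_X(n)-g(n)-(j+i+1)n\leq j$ for all large $n$, and $c_X(n)-g(n)-(j+i)n\leq j$ for infinitely many $n$. \qed

\section{General transitive systems}\label{general}

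With at least three minimal subsystems, bound (2) does not need recurrence. The argument below is essentially that of \cite{DOP}, in our notation.

\begin{theorem}[{\cite[Theorem 1.3]{DOP}}]
If a transitive subshift $X$ has $i$ infinite and $j-i$ finite minimal subsystems, where $j\geq3$, then $c_X(n)-(j+i)n\to\infty$.
\end{theorem}

\begin{proof}
Define $Y$ and $D$ as in Section \ref{reduction}, where recurrence was used only for (P3). By \eqref{factor}, \eqref{sum} and Theorem \ref{MH}, it suffices to show that $D(n)\to\infty$.

A point $y$ with dense orbit in $Y$ contains every power of each of the $j\geq3$ colors, so it is not eventually constant in both directions. Reversing all sequences if necessary, assume that it is not eventually constant to the right. Every run of a color in $y$ is then followed by $0$. So all powers of colors are right-special, and \eqref{increment} holds. At most one color has an infinite run in $y$. Any other color $q$ has finite runs of unbounded length, so $0q^\ell$ is right-special for infinitely many $\ell$. Thus $D$ is nondecreasing and increases infinitely often.
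\end{proof}

\end{document}
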